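# Hamiltonian-connected digraphs of large degree: two problems of Darbinyan and a conjecture of Thomassen

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 4-strong digraph of order $n$ with minimum degree at least $n+1$ is strongly Hamiltonian-connected. Equivalently, a 3-strong digraph of order $n$ is Hamiltonian if all but one of its vertices have degree at least $n$. Darbinyan asked whether any constant connectivity suffices in these statements, and for the least such constants. The constants 4 and 3 are optimal, so both problems are settled. We also prove Thomassen's 1980 degree-sum conjecture with "5-strong" in place of "4-strong", and with "4-strong" for all endpoints $x,y$ such that $xy$ is not an arc.

## 1. Introduction

Digraphs have no loops or parallel arcs, but 2-cycles are allowed. Paths and cycles are directed. The degree $d(v)$ is the sum of the in- and out-degree, and $d(v,S)$ is the number of arcs between $v$ and $S$. A digraph is *strongly Hamiltonian-connected* if it has a Hamiltonian $(x,y)$-path for all distinct $x,y$.

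### Previous results

Thomassen [10] proved that 4-strong semicomplete digraphs are strongly Hamiltonian-connected, and that 3-strong tournaments need not be. He proposed the following analogues of the theorems of Ghouila-Houri and Meyniel. They are Conjectures 1.6.7 and 1.6.8 in [3].

- **Conjecture A.** Every 3-strong digraph of order $n$ with minimum degree at least $n+1$ is strongly Hamiltonian-connected.
- **Conjecture B.** Every 4-strong digraph of order $n$ with $d(u)+d(v)\ge 2n+1$ for all nonadjacent $u,v$ is strongly Hamiltonian-connected.

Darbinyan [5] disproved Conjecture A for every $n\ge9$. He also constructed, for every $n\ge 8$, a non-Hamiltonian 2-strong digraph of order $n$ with $n-1$ vertices of degree at least $n$. He asked whether some constant connectivity repairs these two failures, and what the least constants are [5, Problems 2 and 3].

The known positive results under these degree conditions also need large degrees at the endpoints.

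- Overbeck-Larisch [9] found a Hamiltonian $(x,y)$-path in every 2-strong digraph satisfying the degree condition of Conjecture B, provided that $d^+(x)+d^-(y)\ge n+1$.
- Darbinyan [6] proved that a 2-strong digraph of order $n\ge9$ is Hamiltonian if, for some $k\ge0$, one vertex has degree at least $n-k-4$ and all others have degree at least $n+k$. He deduced a corresponding result for paths in 3-strong digraphs.

To my knowledge, no constant connectivity was known to suffice in either conjecture.

### New results

**Theorem 1.** *Let $x,y$ be distinct vertices of a 2-strong digraph of order $n$. There is a Hamiltonian $(x,y)$-path in each of the following cases.*

*(a) The minimum degree is at least $n+1$, and there are three internally disjoint $(x,y)$-paths of length at least two.*

*(b) All nonadjacent $u,v$ satisfy $d(u)+d(v)\ge2n+1$, and there are four internally disjoint $(x,y)$-paths of length at least two.*

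**Corollary 2.**

*(i) Every 4-strong digraph of order $n$ with minimum degree at least $n+1$ is strongly Hamiltonian-connected.*

*(ii) Every 3-strong digraph of order $n$ with $n-1$ vertices of degree at least $n$ is Hamiltonian.*

By Darbinyan's examples, the answers to his Problems 2 and 3 are therefore exactly 3 and 4. Balanced complete bipartite digraphs show that the degree bound in (i) is also optimal.

**Corollary 3.** *Conjecture B holds for 5-strong digraphs. Under its original hypotheses, there is a Hamiltonian $(x,y)$-path whenever $xy$ is not an arc.*

I do not prove Conjecture B in full. In the remaining case, $xy$ is an arc and the maximum number of further internally disjoint $(x,y)$-paths is three. Section 7 shows that "four" cannot be replaced by "three" in Theorem 1(b).

### Method

As in the proof of the pancyclicity theorem of Li and Zhang [8], we combine block insertion with deleting vertices so that the remainder inherits a degree condition. Here we delete several $(x,y)$-paths. Vertices of large degree to these paths can be put back later, and the other vertices inherit Meyniel's condition in the remainder. This reduces the problem to a few paths and one cycle, which we handle by block insertion.

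The insertion lemma is the multi-insertion technique of [1], and the use of minimal gaps follows Bondy and Thomassen [4]. The hypothesis on disjoint paths is modelled on [10].

## 2. Setting and tools

From now on, $D$ has vertex set $V\cup\{x,y\}$, where $|V|=N$. No arc enters $x$, no arc leaves $y$, and $xy$ is not an arc. A *strand* is the interior of an $(x,y)$-path. We identify paths and cycles with their vertex sets when convenient. Consider three conditions.

- **(R)** Every vertex of $V$ is reachable from $x$ and can reach $y$.
- **(M)** $d(u)+d(v)\ge2N+1$ for all nonadjacent $u,v\in V$.
- **(G)** $d(v)\ge N+1$ for all $v\in V$.

Note that (G) implies (M). "By symmetry" will usually mean reversing all arcs and exchanging $x$ and $y$.

**Theorem 4.** *Assume (R). Then $D$ has a Hamiltonian $(x,y)$-path if either (a) (G) holds and there are three disjoint strands, or (b) (M) holds and there are four disjoint strands.*

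To deduce Theorem 1, delete the arcs entering $x$, the arcs leaving $y$, and $xy$. Every vertex of $V$ loses at most two arcs, $N=n-2$, and (R) follows from 2-strong connectivity. Corollaries 2(i) and 3 then follow from Menger's theorem.

For Corollary 2(ii), split the exceptional vertex $z$ into $x$, which keeps its out-arcs, and $y$, which keeps its in-arcs. Then $N=n-1$, and (R) and (G) hold. No two other vertices meet all cycles through $z$, so Menger's theorem gives three disjoint strands.

A vertex $v$ is *insertable* in an arc $ab$ if $a\to v\to b$. It is insertable in a path if it is insertable in one of its arcs.

**Lemma 5.**

*(i) If $v\notin T$ is not insertable in the path $T$, then $d(v,T)\le|T|+1$. Equality requires that $v$ dominates the first vertex of $T$ and is dominated by the last.*

*(ii) Let $G$ be a path disjoint from a subdigraph $F$. Suppose every vertex of $G$ is insertable in an arc of $F$. Then $G$ can be cut into subpaths that can be inserted in distinct arcs of $F$.*

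*Proof.* (i) For each arc $ab$ of $T$, at most one of the arcs $av,vb$ is present.

(ii) Let the first vertex $g$ of $G$ be insertable in $ab$, and let $g'$ be the last vertex of $G$ insertable in $ab$. Replace $ab$ by $aG[g,g']b$. Repeat with the rest of $G$, none of whose vertices uses $ab$. ∎

We use one external result, due to Berman and Liu [2] for strong digraphs and to Li, Flandrin and Shu [7] in the form below. Here and later, a single vertex counts as a cycle.

**Theorem 6.** *Let $E$ be a nonempty set of vertices in one strong component of a digraph $H$. If $d_H(u)+d_H(v)\ge2|H|-1$ for all nonadjacent $u,v\in E$, then some cycle of $H$ contains $E$.*

## 3. Good orderings

In an ordering of a set $W\subseteq V$, we always place $x$ before $W$ and $y$ after it. The ordering is *good* if every vertex of $W$ has an earlier in-neighbour and a later out-neighbour. This is a directed analogue of an $st$-numbering.

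**Lemma 7.** *If (M) holds and $V\neq\emptyset$ has a good ordering, then $D$ has a Hamiltonian $(x,y)$-path.*

*Proof.* Call a spanning acyclic subdigraph a *skeleton* if $x$ is its only source and $y$ its only sink. The forward arcs of a good ordering form a skeleton.

Suppose there is no Hamiltonian $(x,y)$-path. Then every skeleton has a *last fork*: a vertex of out-degree at least two whose proper descendants all have out-degree at most one. Choose a skeleton $F$ with fewest arcs and a last fork $r$ of $F$. Among all such pairs $(F,r)$, let $r$ have as many ancestors as possible.

By minimality, the out-neighbours of $r$ have in-degree one in $F$. None of them is $y$, since another would give a second arc into $y$. Starting at two of them, take maximal paths $A,B$ of $F$ whose vertices have in- and out-degree one in $F$. These paths are disjoint, and each is followed by a vertex of in-degree at least two.

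Let $T_0$ be an $(x,y)$-path of $F$ through $A$. It avoids $B$ and contains all descendants of $A$. Extend $T_0$ to a spanning out-tree of $F$ rooted at $x$. Partition the vertices outside $T_0$ into tree paths $T_1,\dots,T_k$, each ending at a leaf. Then $B$ is an initial segment of one of them, say $T_1$.

Let $L$ consist of $B$ and the last vertices of $T_1,\dots,T_k$. Let $A_0$ be the longest initial segment of $A$ that receives no arc of $D$ from $L$.

*Claim. Some $v\in A_0$ is insertable in no arc of $T_0-A_0,T_1,\dots,T_k$.*

Suppose not; this includes the case $A_0=\emptyset$. Delete $A_0$ from $F$ and reinsert it in those arcs by Lemma 5(ii). If $A_0=A$, we obtain a skeleton with one arc fewer, a contradiction.

Otherwise, let $b$ be the first vertex of $A-A_0$, and choose $\ell\in L$ with $\ell\to b$. Make $\ell b$ the only arc entering $b$. Since $\ell$ is not a descendant of $b$, the result is a skeleton with as many arcs as $F$.

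- If $\ell\in B$, then $\ell$ is now a last fork with more ancestors than $r$ had.
- If $\ell$ is a leaf of the tree, take an arc $\ell c$ of $F$. It is not a tree arc, so it has not been subdivided. The vertex $c$ lies outside $A$ and retains its incoming tree arc, possibly subdivided. Deleting $\ell c$ gives a smaller skeleton.

Both outcomes are contradictions, which proves the claim.

Exchanging $A$ and $B$ gives an initial segment $B_0$ of $B$ and a vertex $v'\in B_0$ with the corresponding properties. There are no arcs of $D$ between $A_0$ and $B_0$.

The vertices outside $A_0\cup B_0$ are covered by the two paths of $T_0-A_0$ and by $T_1-B_0,T_2,\dots,T_k$. Each nonempty one of these paths starts at $x$ or ends in $L\cup\{y\}$. So Lemma 5(i) gives $d(v,T)\le|T|$ for each such path $T$. Hence
$$d(v)\le (N+2-|A_0|-|B_0|)+2(|A_0|-1)=N+|A_0|-|B_0|.$$
Likewise $d(v')\le N+|B_0|-|A_0|$. This contradicts (M). ∎

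**In Sections 4–6 we assume (R) and (M), and suppose that $D$ has no Hamiltonian $(x,y)$-path.** Thus $V$ has no good ordering.

## 4. Reduction to strands and one cycle

Fix disjoint strands with union $U$, and put $\bar U=U\cup\{x,y\}$. For $p\in U\cup\{x\}$ and $q\in U\cup\{y\}$, write $p\prec q$ if one of the following holds:

- $p=x$ or $q=y$;
- $p$ and $q$ lie on different strands;
- $p$ comes strictly before $q$ on the same strand.

Listing the strands one after another, in any order, gives a good ordering of $U$. So if $p\prec q$, some good ordering of $U$ puts $p$ before $q$.

Call $w\in V\setminus U$ *free* if $d(w,\bar U)\ge|U|+2$. In any ordering of $U$, such a vertex has an in-neighbour before an out-neighbour: otherwise each of the $|U|+1$ consecutive pairs would account for at most one arc. Thus free vertices can be added to a good ordering of any set containing $U$. In particular, some vertex of $V\setminus U$ is not free, and the following holds.

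**(∗)** *If a good ordering of $U$ puts $p$ before $q$, then no $(p,q)$-path with interior in $V\setminus U$ contains all non-free vertices of $V\setminus U$.*

Indeed, we could place the interior of that path just after $p$ and then add the remaining vertices.

A *frame* consists of disjoint strands with union $U$ and a cycle $K$ in $V\setminus U$ such that:

- every vertex of $\Omega=V\setminus(U\cup K)$ is free;
- no cycle in $V\setminus U$ contains all vertices of $K$ and a further vertex.

If $\Omega$ contains another strand, adding it to the list of strands again gives a frame in the sense we need. The vertices left in $\Omega$ still have an in-neighbour before an out-neighbour in every ordering of the enlarged $U$. This is the only property of $\Omega$ used below, and we also call such an enlargement a frame.

**Lemma 8.** *Given at least three disjoint strands, we can discard one so that the others are the strands of a frame.*

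*Proof.* Discard any one strand, and let $U$ be the union of the others. Let $H=D[V\setminus U]$, and let $E$ be the set of non-free vertices of $H$. For nonadjacent $u,v\in E$,
$$d_H(u)+d_H(v)\ge2N+1-2(|U|+1)=2|H|-1. \tag{1}$$
If $E$ lies in one strong component of $H$, then Theorem 6 gives a cycle through $E$. A longest such cycle completes a frame.

Suppose that $E$ meets several components. By (1), any two vertices of $E$ are joined in some direction by a path of length at most two in $H$. So the components meeting $E$ are linearly ordered by reachability. Let $S$ be the set of vertices that can reach the first of them in $H$. Let $S^*$ be the set of vertices reachable in $H$ from the last.

By (R), some arc $sq$ leaves $S^*$, and necessarily $q\in U\cup\{y\}$. Consider any arc $pt$ entering $S$, so that $p\in U\cup\{x\}$. Theorem 6, applied to $H+st$, gives a cycle through $E$, which must use the added arc $st$. Thus $H$ has a $(t,s)$-path containing $E$. By (∗), $p\not\prec q$.

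Hence all arcs entering $S$ come from one retained strand $P$, the strand of $q$. In particular, $S$ also avoids the discarded strand.

Now discard $P$ instead. If this does not give a frame either, we obtain a set $S'$ that avoids all the strands and is entered only from a strand $P'\ne P$. No arc enters $S\cap S'$, so this set is empty by (R). Also, there are no arcs between $S$ and $S'$. For $v\in S\cap E$ we therefore have
$$d(v)\le(|U|+1)+2(|S|-1)+(N-|U|-|S|-|S'|)=N-1+|S|-|S'|.$$
Similarly, some $v'\in S'$ has degree at most $N-1+|S'|-|S|$. This contradicts (M). ∎

Fix a frame. For $v\in K$, define:

- $\mathrm{In}(v)$, the set of $p\in U\cup\{x\}$ for which there is a $(p,v)$-path with interior in $\Omega$;
- $\mathrm{Out}(v)$, the set of $q\in U\cup\{y\}$ for which there is a $(v,q)$-path with interior in $\Omega$.

The interiors may be empty. For subsets of $K$, take unions. By (R), both $\mathrm{In}(K)$ and $\mathrm{Out}(K)$ are nonempty.

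For $s,t\in K$, let $K(s,t)$ be the segment strictly after $s$ and strictly before $t$, with $K(s,s)=K-s$. If $G=K(s,t)$, then $K-G$ denotes the path along $K$ from $t$ to $s$.

**Lemma 9.** *Suppose that a good ordering of $U$ puts some $p\in\mathrm{In}(t)$ before some $q\in\mathrm{Out}(s)$. Then $G=K(s,t)$ contains a vertex that is not insertable in $K-G$. In particular, $G\ne\emptyset$.*

*Proof.* Otherwise Lemma 5(ii) gives a $(t,s)$-path with vertex set $K$. Take paths through $\Omega$ from $p$ to $t$ and from $s$ to $q$.

If their interiors meet, we obtain a cycle in $V\setminus U$ that contains $K$ and a further vertex. If not, we obtain a $(p,q)$-path through all of $K$. Placing its interior just after $p$ and adding the rest of $\Omega$ gives a good ordering of $V$. Both outcomes are impossible. ∎

A vertex of $G$ that is not insertable in $K-G$ is called *stuck*. Call $G=K(s,t)$ a *gap* if $p\prec q$ for some $p\in\mathrm{In}(t)$ and $q\in\mathrm{Out}(s)$. If $G$ is an inclusion-minimal gap with witnesses $p,q$, then
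$$p\not\prec q'\ \text{ for all }q'\in\mathrm{Out}(G),\qquad p'\not\prec q\ \text{ for all }p'\in\mathrm{In}(G). \tag{2}$$
So $\mathrm{Out}(G)$ lies on the strand of $p$, and is empty if $p=x$. Likewise, $\mathrm{In}(G)$ lies on the strand of $q$, and is empty if $q=y$.

## 5. Frames with at least three strands

Throughout this section, the frame has at least three strands. Call $v\in K$ *out-universal* if, for every $p\in\mathrm{In}(K)$, some good ordering of $U$ puts $p$ before a vertex of $\mathrm{Out}(v)$. Define *in-universal* symmetrically. A vertex is *universal* if it has either property.

For the next lemma, let $G=K(s,t)$ and let $v\in G$ be stuck. We also allow $G=K$, with $v\in K$ arbitrary. Let $u,u'$ lie on different strands and outside $\mathrm{In}(G)\cup\mathrm{Out}(G)$. Put
$$\Phi(S)=2d(v,S)+d(u,S)+d(u',S).$$
By (M),
$$\Phi(V\cup\{x,y\})\ge4N+2. \tag{3}$$
Let $e$ be the number of arcs present among $su,su',ut,u't$, with $e=0$ if $G=K$. For a strand $Q$, let $c(Q)\in\{0,1,2\}$ be the number of nonempty sets among $N^-(v)\cap Q$ and $N^+(v)\cap Q$.

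**Lemma 10.**

*(i) $\Phi(K\cup\Omega)\le4|K\cup\Omega|-4+e$.*

*(ii) Suppose that $v$ is not universal. Let $Q$ be a strand avoiding $u,u'$ on which no in-neighbour of $v$ comes strictly before an out-neighbour. Then $\Phi(Q)\le4|Q|+2c(Q)$.*

*(iii) Suppose that (ii) applies to every strand avoiding $u,u'$, and that $v$ has no neighbour in $\{x,y\}$ or on the strands of $u,u'$. Then $e+2\sum_Qc(Q)\ge6$.*

*Proof.* Call an arc $ab$ *crossed* if at least three of $au,au',ub,u'b$ are arcs. After possibly exchanging $u$ and $u'$, we then have $u\to b$ and $a\to u'$.

(i) We have $\Phi(G)\le4(|G|-1)$. No vertex of $\Omega$ is the middle of a path of length two between $v$ and $\{u,u'\}$, so $\Phi(\Omega)\le4|\Omega|$.

If $G\ne K$, put $h=|K-G|$. By Lemma 9, no arc of $K-G$ is crossed. Together with Lemma 5(i), this gives
$$\Phi(K-G)\le2(h+1)+2(h-1)+e=4h+e.$$

(ii) Mark an arc $ab$ of $Q$ if $b$ is an out-neighbour of $v$ other than the first on $Q$, or if $a$ is an in-neighbour of $v$ other than the last on $Q$. No arc is marked for both reasons. If there are $M$ marked arcs, then $d(v,Q)=M+c(Q)$.

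Suppose a marked arc $ab$ is crossed, with $u\to b$ and $a\to u'$. Cut $Q$ at this arc into an initial part $Q_1$ and a final part $Q_2$. The order
$$\text{strand of }u,\quad Q_2,\quad Q_1,\quad\text{strand of }u',\quad\text{other strands}$$
is good. So $Q_1$ and $Q_2$ can occur in either order in a good ordering of $U$. The vertex $v$ has out-neighbours in both parts or in-neighbours in both parts. It is therefore universal, a contradiction.

Thus no marked arc is crossed, and $d(u,Q)+d(u',Q)\le4|Q|-2M$. This proves (ii).

(iii) Let $Z$ be the union of the strands of $u,u'$. Then $\Phi(Z\cup\{x,y\})\le4(|Z|-1)+4=4|Z|$. Add (i) and (ii), and compare with (3). ∎

**Lemma 11.** *No vertex of $K$ is universal. Consequently $x\notin\mathrm{In}(K)$, $y\notin\mathrm{Out}(K)$, and each set $\mathrm{In}(v)$ or $\mathrm{Out}(v)$ lies on a single strand.*

*Proof.* By symmetry, suppose that $s_0$ is out-universal. Going round $K$ from $s_0$, let $t$ be the first subsequent vertex with $\mathrm{In}(t)\ne\emptyset$. This may be $s_0$ after a full turn.

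On the way from $s_0$ to $t$, let $s$ be the last vertex before reaching $t$ such that some good ordering puts a vertex of $\mathrm{In}(t)$ before a vertex of $\mathrm{Out}(s)$. It exists because $s_0$ qualifies. By Lemma 9, $G=K(s,t)$ has a stuck vertex $v$.

By construction, $\mathrm{In}(G)=\emptyset$ and $v$ is not universal.

- If $\mathrm{Out}(G)=\emptyset$, choose $u,u'$ on any two strands. Then $e\le4$ and $\sum c(Q)=0$.
- Otherwise, the choice of $s$ forces $\mathrm{In}(t)\cup\mathrm{Out}(G)$ to lie on one strand. Choose $u,u'$ on two other strands. Then $e\le2$ and $\sum c(Q)\le1$.

Both cases contradict Lemma 10(iii). ∎

**Lemma 12.** *The frame has exactly three strands, and it has a gap. For every minimal gap $G=K(s,t)$, the sets $\mathrm{In}(G)$ and $\mathrm{Out}(G)$ are nonempty. Moreover, $\mathrm{In}(G)\cup\mathrm{Out}(s)$ lies on one strand, and $\mathrm{Out}(G)\cup\mathrm{In}(t)$ lies on a different strand.*

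*Proof.* If there is no gap, then $\mathrm{In}(K)\cup\mathrm{Out}(K)$ lies on one strand, with no vertex of $\mathrm{In}(K)$ strictly before a vertex of $\mathrm{Out}(K)$. Take $G=K$, and choose $u,u'$ on two other strands. Then $e=0$ and $\sum c(Q)\le2$, contradicting Lemma 10(iii).

Let $G=K(s,t)$ be a minimal gap, with stuck vertex $v$. By Lemma 11 and (2), there are strands
$$P_s\supseteq\mathrm{In}(G)\cup\mathrm{Out}(s),\qquad P_t\supseteq\mathrm{Out}(G)\cup\mathrm{In}(t).$$
If $P_s=P_t$, then (2) shows that all of $\mathrm{Out}(G)$ comes before all of $\mathrm{In}(G)$ on this strand.

Suppose that two strands differ from both $P_s$ and $P_t$. Choosing $u,u'$ on them gives $e=0$ and $\sum c(Q)\le2$, contradicting Lemma 10(iii). So there are exactly three strands, and $P_s\ne P_t$.

Finally, if $\mathrm{In}(G)=\emptyset$, choose $u\in P_s$ and $u'$ on the third strand. Then $e\le1$ and $\sum c(Q)\le1$, again a contradiction. By symmetry, $\mathrm{Out}(G)\neq\emptyset$. ∎

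**Proof of Theorem 4(b).** By Lemma 8, three of the four strands belong to a frame. If the fourth meets $K$, then $x\in\mathrm{In}(K)$, contradicting Lemma 11. Otherwise we can add it to the frame, contradicting Lemma 12. ∎

## 6. Three strands suffice under (G)

Assume (G), and choose three disjoint strands of minimum total order. By Lemma 8, two of them belong to a frame with cycle $K$. Call them
$$P=p_1\cdots p_m,\qquad P'=p'_1\cdots p'_{m'},\qquad m\ge m',$$
and call the third $P''$.

Minimality has two consequences. First, for each of the three strands $Q$, the path $xQy$ has no forward chord. Hence
$$d(z,Q\cup\{x,y\})\le|Q|+1\quad\text{for all }z\in Q. \tag{4}$$

Second, let $\tau$ be the number of 2-cycles between $P$ and $P'$, and put $\gamma=\min(m',4)$. Then
$$\tau\le\gamma m. \tag{5}$$
To see this, suppose that $p_i\leftrightarrow p'_b$ and $p_j\leftrightarrow p'_a$, where $i+b=j+a$ and $j\ge i+2$. Then $p_1\cdots p_ip'_b\cdots p'_{m'}$ and $p'_1\cdots p'_ap_j\cdots p_m$ are disjoint strands of smaller total order. So each index sum accounts for at most two 2-cycles. Thus $\tau\le2(m+m'-1)\le4m$, and trivially $\tau\le mm'$.

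**Lemma 13.** *In the frame with strands $P,P'$, we cannot have both $x\in\mathrm{In}(K)$ and $y\in\mathrm{Out}(K)$.*

*Proof.* Suppose both hold. For $0\le j\le m$, partition $\bar U$ into sets $A_j,B_j$ as follows. Put $x,p_1,\dots,p_j$ in $A_j$, and put $p_{j+1},\dots,p_m,y$ in $B_j$. Put all of $P'$ in $A_j$ if $j\ge m/2$, and in $B_j$ otherwise. Then $p\prec q$ for all $p\in A_j$ and $q\in B_j$.

Choose a shortest segment $K(s,t)$ such that $\mathrm{Out}(s)$ meets $B_j$ and $\mathrm{In}(t)$ meets $A_j$. It is a gap. Inside it choose a minimal gap $G_j$, and let $v_j$ be a stuck vertex of $G_j$. Then
$$\mathrm{Out}(G_j)\subseteq A_j,\qquad\mathrm{In}(G_j)\subseteq B_j, \tag{6}$$
and by (2) each of these two sets lies on a single strand.

Fix $u\in P'$ and put $Z=P\cup\{u\}$, so that $|Z|=m+1$. Define
$$\Psi(S)=\sum_{z\in Z}d(z,S)+\sum_{j=0}^m d(v_j,S).$$
The $v_j$ need not be distinct. By (G),
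$$\Psi(V\cup\{x,y\})\ge2(m+1)(N+1). \tag{7}$$

We use the following observation. *If all out-neighbours of a vertex $w$ in $Z$ belong to $\mathrm{Out}(G_j)$ for every $j$ in an index set $J$, then*
$$d^+(w,Z)\le m+1-|J|. \tag{8}$$
This is clear if $J=\emptyset$ or $d^+(w,Z)=0$. Otherwise these out-neighbours lie on one strand. If they lie on $P$ and the last is $p_\alpha$, then $J\subseteq\{\alpha,\dots,m\}$ by (6). If the only one is $u$, then $0\notin J$. Both cases give (8). The corresponding statement for in-neighbours follows in the same way, using $u\in A_m$.

*The contribution of $\Omega$.* For $w\in\Omega$, apply (8) with $J=\{j:v_j\to w\}$, and its counterpart with $J=\{j:w\to v_j\}$. This gives
$$\Psi(\Omega)\le2(m+1)|\Omega|.$$

*The contribution of $K$.* Since a gap exists, $|K|\ge2$. For an arc $ab$ of $K$, let $J$ be the set of $j$ for which $ab$ is an arc of the path $G_j$. We claim that
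$$d^+(a,Z)+d^-(b,Z)\le m+1-|J|. \tag{9}$$
If one term on the left is zero, this follows from (8) or its counterpart. Otherwise, Lemma 9 shows that all the vertices counted lie on one strand.

- If that strand is $P'$, the left side is $2$, and $J=\emptyset$ by (6).
- If it is $P$, let $p_\alpha$ be the last out-neighbour of $a$ and $p_\beta$ the first in-neighbour of $b$. Lemma 9 gives $\alpha\le\beta$, and (6) gives $\alpha\le j<\beta$ for all $j\in J$. The left side is at most $\alpha+(m+1-\beta)$.

This proves (9). Summing over the arcs of $K$ gives
$$\sum_{z\in Z}d(z,K)\le(m+1)|K|-\sum_j(|G_j|-1).$$
By Lemma 5(i),
$$d(v_j,K)\le(|K|-|G_j|+1)+2(|G_j|-1)=|K|+|G_j|-1.$$
Therefore $\Psi(K)\le2(m+1)|K|$.

*The contribution of $\bar U$.* By (4),
$$\sum_{z\in Z}d(z,\bar U)\le(m+1)(|U|+1)+\tau+m.$$
Here $\tau$ accounts for the 2-cycles joining vertices of $P$ to $P'$, and $m$ bounds the number joining $u$ to $P$.

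Let $j\ge m/2$. Then $\mathrm{In}(G_j)\subseteq\{p_{j+1},\dots,p_m\}$, and $\mathrm{Out}(G_j)$ lies in $\{p_1,\dots,p_j\}$ or in $P'$. So $d(v_j,\bar U)\le|U|-\min(m',j)$. For $j<m/2$, the same argument applies with $m-j$ in place of $j$. Hence $d(v_j,\bar U)\le|U|-\mu_j$, where
$$\mu_j=\min\{\gamma,\max(j,m-j)\}.$$
Since $\gamma\le m$, we have $\gamma-\mu_j\le\max\{0,\min(j,\gamma-j)\}$. Since $\gamma\le4$, it follows that
$$\sum_j\mu_j\ge(m+1)\gamma-\lfloor\gamma^2/4\rfloor\ge m\gamma\ge\tau,$$
using (5). Therefore $\Psi(\bar U)\le2(m+1)|U|+2m+1$.

The three contributions total at most $2(m+1)N+2m+1$, contradicting (7). ∎

**Proof of Theorem 4(a).** By Lemma 13, $P''$ avoids $K$. Add $P''$ to the frame. From now on, $\Omega$, $\mathrm{In}$, $\mathrm{Out}$ and gaps refer to this frame with three strands.

By Lemma 13, $P''$ cannot meet both $\mathrm{In}(K)$ and $\mathrm{Out}(K)$. If it met exactly one of them, then $K$ would have a universal vertex, contrary to Lemma 11. So it meets neither. By Lemma 12, every minimal gap $G$ has one of $\mathrm{In}(G),\mathrm{Out}(G)$ on $P$ and the other on $P'$.

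Take a minimal gap $G$. Let $Q$ be the strand containing $\mathrm{Out}(G)$, and let $q$ be the last vertex of $\mathrm{Out}(G)$ on $Q$. Choose $s'\in G$ with $q\in\mathrm{Out}(s')$. Going round $K$ from $s'$, let $t'$ be the first subsequent vertex for which some $p\in\mathrm{In}(t')$ satisfies $p\prec q$. It exists because $\mathrm{In}(G)$ is nonempty and lies on another strand.

The gap $K(s',t')$ contains a minimal gap $G'$. The set $\mathrm{In}(G')$ lies on $Q$, at or after $q$, and so $\mathrm{Out}(G')$ lies on the other of $P,P'$. Starting from $G'$ instead of $G$ if necessary, we may assume that $Q=P$. Thus, for some $\alpha$,
$$\mathrm{Out}(G)\subseteq\{p_1,\dots,p_\alpha\},\qquad\mathrm{In}(G')\subseteq\{p_\alpha,\dots,p_m\}.$$
By symmetry, we may assume that $2\alpha\le m+1$. Let $v$ be a stuck vertex of $G$, and choose $u'\in P''$. Then $v$ and $u'$ are nonadjacent.

*Case $m=1$.* Then $m'=1$. The contributions to $d(v)+d(u')$ are at most:

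- $2|K|-2$ from $K$;
- $2|\Omega|$ from $\Omega$;
- $6$ from $P\cup P'$;
- $2|P''|$ from $P''\cup\{x,y\}$.

They total $2N$, contradicting (M).

*Case $m\ge2$.* Then $\alpha<m$, so $u=p_m$ lies outside $\mathrm{In}(G)\cup\mathrm{Out}(G)$. Form $\Phi$ from $v,u,u'$. By Lemma 12, $e\le1$ and $c(P')\le1$. Lemma 10(i) and (ii) give
$$\Phi(K\cup\Omega)\le4|K\cup\Omega|-3,\qquad\Phi(P')\le4|P'|+2.$$
On the remaining set $R=P\cup P''\cup\{x,y\}$, using (4), we have
$$2d(v,R)\le2\alpha\le m+1,\qquad d(u,R)\le m+1+2|P''|,\qquad d(u',R)\le2m+2|P''|.$$
Adding these bounds gives $\Phi(V\cup\{x,y\})\le4N+1$, contradicting (3). ∎

## 7. Four paths are needed in Theorem 1(b)

Let $V=\{a,u,c,c',r,r'\}$, with the following arcs:

- $xa,xu,xc$ and $ay,uy,c'y$;
- both arcs on each of the pairs $ua,uc,uc',rc',r'c$;
- $cc',ra,ar',ac,c'a,rc,c'r',rr'$.

Condition (R) holds, and $a$, $u$ and $cc'$ are three disjoint strands. The only nonadjacent pairs in $V$ are $\{u,r\}$ and $\{u,r'\}$. Each has degree sum $8+5=2N+1$, so (M) holds.

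The only in-neighbour of $r$ is $c'$, and the only out-neighbour of $r'$ is $c$. A Hamiltonian $(x,y)$-path must therefore use $c'r$ and $r'c$. Its interior must begin with one of $a,u$ and end with the other, with $c'rr'c$ or $r'cc'r$ between them. All four possibilities fail, because none of $ac',ca,ru,ur'$ is an arc.

Now add $xy$, all arcs into $x$, and all arcs out of $y$. The result is a 2-strong digraph of order 8 that satisfies the degree condition of Theorem 1(b). It has three internally disjoint $(x,y)$-paths of length at least two, but no Hamiltonian $(x,y)$-path.
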